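\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\title{Optimal balanced growth in the Lucas--Moll planning problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the growth model of Lucas and Moll \cite{LM}, agents divide their time between production and a search for better ideas. Lucas and Moll asked how a social planner should make this division, derived the first order conditions, and solved them numerically. We give a necessary and sufficient condition for the existence of an optimal balanced growth path, both in the original model and in the model with diffusion. The paths we construct are optimal among all time-dependent plans. In the original model, we also prove that they grow strictly faster than any equilibrium path with the same Pareto tail.
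\end{abstract}

\section{Introduction}

This paper is about the social planner's problem in the model of knowledge growth of Lucas and Moll~\cite{LM}. The economy consists of a continuum of agents. Each of them divides a unit of time between production and a search for a more productive agent to learn from. An agent who learns also becomes a better teacher for the others, and is not paid for that. For this reason, two versions of the model are considered in~\cite{LM}. In the first, each agent maximizes her own income, which leads to a mean field game. In the second, a planner allocates the time of all agents so as to maximize the total discounted output, which is an optimal control problem for a nonlinear kinetic equation. Lucas and Moll computed balanced growth paths for both, and found in their examples that the planned economy grows faster.

The game has received considerable attention. Its balanced growth paths were constructed by Burger, Lorz and Wolfram~\cite{BLW1,BLW2}. When the productivity of each agent also diffuses, the model is related to the Fisher-KPP equation~\cite{ABLLM,Luttmer,Staley}. Papanicolaou, Ryzhik and Velcheva~\cite{PRV} and, under sharper assumptions, Porretta and Rossi~\cite{PR} used this relation to construct equilibrium paths that move at the critical speed. We refer to~\cite{BNRR} for the long time behavior when such paths do not exist, and for further references.

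Much less is known about the planner. The first order conditions were derived in~\cite{LM}, and for more general economies by Nu\~no and Moll~\cite{NM}. Perla and Tonetti~\cite{PT} solved the planner's problem in a related model, where the distribution remains a truncation of the initial one and the state is a single number. For the Lucas--Moll planner, we are not aware of a proof that the first order conditions have a balanced growth solution, or that such a solution is optimal. We prove both.

Let $x\in\Rm$ be the logarithm of productivity, $F(t,x)$ the fraction of agents above the level $x$, and $f=-F_x$ their density. An agent who spends a fraction $s\in[0,1]$ of her time searching meets other agents at the rate $\alpha(s)$. Given a policy $s(t,x)$, the distribution and the output are determined by
\begin{equation}\label{state}
F_t=\kappa F_{xx}+F\int_{-\infty}^x\alpha(s(t,y))f(t,y)\,dy,\qquad
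Y(t)=\int_\Rm(1-s(t,x))e^xf(t,x)\,dx.
\end{equation}
Here, $\kappa\ge0$ is the diffusivity. The planner maximizes the welfare
\begin{equation}\label{welfare}
W=\int_0^\infty e^{-\rho t}\,\Omega(Y(t))\,dt,\qquad \Omega(Y)=\frac{Y^{1-\gamma}}{1-\gamma},
\end{equation}
with $\rho>0$ and $\gamma\ge0$, and with $\Omega(Y)=\log Y$ if $\gamma=1$. The problem of~\cite{LM} is the case $\kappa=\gamma=0$. We assume throughout that
\begin{equation}\label{alpha}
\alpha\in C[0,1]\cap C^1(0,1]\hbox{ is strictly concave},\quad \alpha(0)=0,\quad \alpha'(0+)=+\infty,\quad\alpha'(1)>0,
\end{equation}
and set $\alpha_1=\alpha(1)$. The standard example is $\alpha(s)=\alpha_1s^\beta$ with $0<\beta<1$.

A \emph{balanced growth path} is a solution to (\ref{state}) of the form $F(t,x)=U(x-ct)$, $s(t,x)=s(x-ct)$, where $c>0$, the function $U$ decreases from $1$ to $0$, and the mean productivity $\int e^xU\,dx$ is finite. We call it \emph{optimal} if its welfare is finite and no measurable policy $s(t,x)$ gives a larger welfare from the initial condition $F(0,x)=U(x)$. We will see in Lemma~\ref{lem-wave} that each balanced growth path has a tail exponent and a mean meeting rate
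\[
\lambda=\lim_{x\to+\infty}\frac{-U'(x)}{U(x)},\qquad \ab=\int_\Rm\alpha(s)(-U')\,dx,
\]
which satisfy
\begin{equation}\label{disp}
\lambda>1,\qquad c=\kappa\lambda+\frac{\ab}{\lambda},\qquad \kappa\lambda^2\le\ab .
\end{equation}
To treat all cases together, we fix $\Lambda\in(1,+\infty]$, with $\Lambda<+\infty$ if $\kappa=0$, and set
\[
c_\Lambda=\min_{0<\mu\le\Lambda}\Big(\kappa\mu+\frac{\alpha_1}{\mu}\Big).
\]
Our main result is the following.

\begin{thm}\label{thm-main}
An optimal balanced growth path with a tail exponent $\lambda\le\Lambda$ exists if and only if
\begin{equation}\label{cond}
\alpha_1>\kappa\quad\hbox{and}\quad\rho>(1-\gamma)c_\Lambda .
\end{equation}
If (\ref{cond}) holds, the path can be chosen so that
\begin{equation}\label{select}
\lambda=\min\big(\Lambda,\sqrt{\ab/\kappa}\,\big),
\end{equation}
which means $\lambda=\Lambda$ when $\kappa=0$. For this path, there is $x_0\in\Rm$ such that $s(x)=1$ for $x\le x_0$, and $s(x)$ decreases strictly and continuously to zero on $[x_0,+\infty)$.
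\end{thm}

Two cases are of particular interest. In the original model, with $\kappa=\gamma=0$, an optimal path with a prescribed Pareto exponent $\lambda>1$ exists exactly when $\rho>\alpha_1/\lambda$. If $\kappa>0$, we may take $\Lambda=+\infty$. Then an optimal path exists exactly when $\alpha_1>\kappa$ and $\rho>2(1-\gamma)\sqrt{\kappa\alpha_1}$, and there is one that moves at the critical speed $c=2\sqrt{\kappa\ab}$.

Both conditions in (\ref{cond}) have an economic meaning. The first says that learning is efficient enough to hold the distribution together with a finite mean. The second says that the planner cannot get an arbitrarily large welfare by sending nearly everybody to search. It is void for $\gamma\ge1$.

The path in Theorem~\ref{thm-main} is found from the first order conditions. Set
\[
\delta=\rho-(1-\gamma)c .
\]
Along a balanced growth path, the equation of~\cite{LM} for the marginal social value $w(x)$ of an agent, with diffusion added, takes the form
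\begin{equation}\label{w-eq}
\begin{aligned}
\delta w+cw'-\kappa w''={}&\max_{s\in[0,1]}\Big[(1-s)e^x+\alpha(s)\int_x^\infty[w(y)-w(x)](-U'(y))\,dy\Big]\\
&+\int_{-\infty}^x\alpha(s(y))[w(x)-w(y)](-U'(y))\,dy .
\end{aligned}
\end{equation}
The last term is the benefit to those who learn from the agent. Let $\cX=W^{2,1}(\Rm)$ if $\kappa>0$, and $\cX=W^{1,1}(\Rm)$ if $\kappa=0$. We say that a balanced growth path \emph{solves the planner's system} if $\delta>0$, equation (\ref{w-eq}) has a solution $w\in C^1(\Rm)$ with $Uw'\in\cX$, and $s(x)$ is the maximizer in (\ref{w-eq}).

\begin{thm}\label{thm-verif}
Every balanced growth path that solves the planner's system is optimal. Its policy is the only optimal policy for the initial condition $U$, up to sets of measure zero.
\end{thm}

The usual sufficient conditions in optimal control rely on concavity, and the product of the state and the control in (\ref{state}) gives no reason to expect it. Our proof uses the hazard rate $r=f/F$ as the state. It solves a forced viscous Burgers equation, in which the control acts locally. From a solution to the planner's system we build a convex entropy for that equation. The entropy balance then writes the loss from any other policy as a sum of three nonnegative terms. This is a calibration in the sense of the classical verification method~\cite{Krotov}, combined with the entropy computation for viscous conservation laws~\cite{Lax}. The new ingredients are the choice of the state and the inequality in Lemma~\ref{lem-G}. Optimal traveling profiles have also been studied in the control of invasive species~\cite{BT,BZ}, where the control cost is minimized among the profiles of a given speed.

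An \emph{equilibrium path} is a balanced growth path for which (\ref{w-eq}), with its last term removed, has a solution $w\in C^1(\Rm)$ with $e^{-x}w'$ bounded, and $s(x)$ is the maximizer. The paths in~\cite{BLW2,PR} have this bound on $w'$. The next result shows that the numerical observation of Lucas and Moll holds for all values of the parameters.

\begin{thm}\label{thm-comp}
Let $\kappa=\gamma=0$. If a solution to the planner's system and an equilibrium path have the same tail exponent, then the former has a strictly larger growth rate.
\end{thm}

The second condition in (\ref{cond}) is necessary because of a constraint on the tail of any optimal path.

\begin{prop}\label{prop-nec}
If $\gamma<1$, every optimal balanced growth path satisfies
\[
\rho>(1-\gamma)\Big(\kappa\lambda+\frac{\alpha_1}{\lambda}\Big).
\]
\end{prop}

For $\gamma=0$ and $\kappa>0$, this gives the bounds
\[
\rho-\sqrt{\rho^2-4\kappa\alpha_1}<c<2\sqrt{\kappa\alpha_1}
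\]
on the growth rate $c=2\kappa\lambda$ of a critical optimal path. In particular, $\ab\to\alpha_1$ as $\rho$ decreases to $2\sqrt{\kappa\alpha_1}$. This also explains why the existence proofs for the game do not carry over directly. They use a bound on $e^{-x}w'$ that comes from the maximum principle. For the planner, the zero order coefficient in the equation for $e^{-x}w'$ tends to $\rho-\kappa-\ab$ as $x\to+\infty$, and this number is negative near the threshold. We follow~\cite{PRV,PR} in treating (\ref{state}) as an equation of the Fisher-KPP type and in working with the derivative of the value function, but we estimate $Uw'$ in $L^1$ instead.

Three questions are not addressed here. We do not prove that the optimal path satisfying (\ref{select}) is unique up to a shift, or that optimal trajectories from other initial conditions converge to it. We also do not know whether Theorem~\ref{thm-comp} extends to $\kappa>0$.

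{\bf Organization of the paper.} Section~\ref{sec-model} rewrites the problem in terms of the rank and the hazard rate. In Section~\ref{sec-exist}, we solve the planner's system by a priori bounds and a fixed point argument. Section~\ref{sec-opt} contains the proofs of Theorem~\ref{thm-verif}, Proposition~\ref{prop-nec} and Theorem~\ref{thm-main}. Theorem~\ref{thm-comp} is proved in Section~\ref{sec-comp}.

\section{The planning problem}\label{sec-model}

Here we collect the basic properties of (\ref{state}) and put (\ref{w-eq}) in a convenient form.

\subsection{Plans indexed by rank}

We call $u=F(t,x)$ the rank of an agent at $x$, so the most productive agents have $u$ close to zero. Let $X(t,u)$ be the quantile function of $F(t,\cdot)$, and let $\sigma(t,u)=s(t,X(t,u))$. Then (\ref{state}) becomes
\begin{equation}\label{rank}
F_t=\kappa F_{xx}+FA(t,F),\qquad A(t,u)=\int_u^1\alpha(\sigma(t,v))\,dv,
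\end{equation}
and, by Tonelli's theorem,
\begin{equation}\label{output}
Y(t)=\int_\Rm e^x\int_0^{F(t,x)}(1-\sigma(t,v))\,dv\,dx .
\end{equation}
Conversely, a solution to (\ref{rank}) solves (\ref{state}) with $s=\sigma(t,F)$. We may therefore optimize over all Borel functions $\sigma:[0,\infty)\times(0,1)\to[0,1]$, which we call \emph{plans}. The fact that a rank-based strategy makes the equation local was noted in~\cite{BNRR} for $\sigma(u)=u$.

The function $uA(t,u)$ vanishes at $u=0$ and $u=1$, and is Lipschitz in $u$ with the constant $\alpha_1$. Hence, for each plan and each continuous initial condition with values in $[0,1]$, equation (\ref{rank}) has a unique solution with values in $[0,1]$, and the comparison principle holds.

\subsection{The balanced growth paths}

A balanced growth path corresponds to a plan $\sigma(u)$ that does not depend on time. We have $s(x)=\sigma(U(x))$, $\ab=A(0)$, and
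\begin{equation}\label{wave}
-cU'-\kappa U''=UA(U),\qquad U(-\infty)=1,\quad U(+\infty)=0 .
\end{equation}

\begin{lemma}\label{lem-wave}
Let $U$ be a nonincreasing solution to (\ref{wave}) with $c>0$. Then $0<U<1$. The hazard rate $R=-U'/U$ is positive and nondecreasing, with $R(-\infty)=0$ and a finite limit $\lambda=R(+\infty)$ such that $c=\kappa\lambda+\ab/\lambda$ and $\kappa\lambda^2\le\ab$. The function $b=c-2\kappa R$ is nonnegative and lies in $W^{1,\infty}(\Rm)$, and
\begin{equation}\label{R-eq}
\kappa R''+bR'=\alpha(s)RU\quad\hbox{a.e.}
\end{equation}
Finally, $e^xU$ is integrable if and only if $\lambda>1$, and then it decays exponentially as $x\to+\infty$.
\end{lemma}

\begin{proof}
If $U$ took the value $0$ or $1$, then $U'$ would vanish at that point, and $U$ would be constant by uniqueness for (\ref{wave}). Dividing (\ref{wave}) by $U$ gives
\begin{equation}\label{riccati}
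\kappa R'=\kappa R^2-cR+A(U),
\end{equation}
and (\ref{R-eq}) follows by differentiation. If $\kappa=0$, then $R=A(U)/c$. This function is positive, again by uniqueness, and the claims about $R$ and $b$ follow.

Let $\kappa>0$. The function $\kappa U'+cU$ is nonincreasing and bounded from above. Thus, $U'$ has a limit at $-\infty$, which must be zero. It follows that $R\to0$, $R'\to0$ and $b\to c$ as $x\to-\infty$. By (\ref{R-eq}), the function $R'(x)\exp(\kappa^{-1}\int_0^xb)$ is nondecreasing, and it tends to zero at $-\infty$. It cannot vanish on a left half-line, since $U$ would equal $1$ there. Hence, $R'>0$ and $R>0$.

If $R(x_1)\ge c/(2\kappa)$ at some point, then $R''\ge0$ for $x>x_1$, so that $R$ is unbounded. By (\ref{riccati}), it then blows up at a finite $x$, which is impossible. Thus, $R$ has a limit $\lambda\le c/(2\kappa)$. Equation (\ref{riccati}) shows that $R'$ is bounded and that $\kappa\lambda^2-c\lambda+\ab=0$, whence $\kappa\lambda^2\le\ab$.

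The last claim follows from the inequalities
\begin{equation}\label{tail}
e^{-\lambda y}\le \frac{U(x+y)}{U(x)}\le e^{-R(x)y},\qquad y\ge0 . \qedhere
\end{equation}
\end{proof}

Next, we start from such a profile and use an arbitrary plan. Let $\Gamma_t=\exp(\kappa t\partial_x^2)$, which is the identity if $\kappa=0$.

\begin{lemma}\label{lem-comp}
Let $U$ be the profile of a balanced growth path, $\sigma$ any plan, and $F$ the solution to (\ref{rank}) with $F(0,\cdot)=U$. Then
\begin{equation}\label{f-bounds}
\Gamma_tU\le F\le e^{\alpha_1t}\Gamma_tU,\qquad
e^{-\alpha_1t}\Gamma_t(RU)\le f\le e^{\alpha_1t}\Gamma_t(RU),\qquad
\lambda F-f\ge\Gamma_t\big((\lambda-R)U\big).
\end{equation}
With $\tilde s=\sigma(t,F)$, the hazard rate $r=f/F$ satisfies
\begin{equation}\label{burgers}
r_t=\kappa r_{xx}-2\kappa rr_x-\alpha(\tilde s)f\quad\hbox{a.e.}
\end{equation}
If $\kappa>0$, then $r$ is continuous for $t\ge0$, and $r_t$, $r_x$ and $r_{xx}$ are in $L^p_{loc}((0,\infty)\times\Rm)$ for all $p<\infty$. If $\kappa=0$, then $r$ and $r_t$ are bounded.
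\end{lemma}

\begin{proof}
The bounds on $F$ hold because $0\le A\le\alpha_1$. The difference quotients of $F$ in $x$ solve a linear equation with a zero order coefficient bounded by $\alpha_1$, and this gives the bounds on $f$. In particular, $F(t,\cdot)$ is a locally bi-Lipschitz map of $\Rm$ onto $(0,1)$, and $\partial_x[A(t,F)]=\alpha(\tilde s)f$. Therefore,
\[
f_t=\kappa f_{xx}+(A-\alpha(\tilde s)F)f,\qquad
(\partial_t-\kappa\partial_x^2-A)(\lambda F-f)=\alpha(\tilde s)Ff\ge0 .
\]
The second equation gives the last bound in (\ref{f-bounds}). The first, together with the $L^p$ estimates for the heat equation, gives the regularity of $r$. Finally, (\ref{burgers}) is obtained by differentiating in $x$ the identity $(\log F)_t=\kappa(r^2-r_x)+A(t,F)$.
\end{proof}

By (\ref{output}) and (\ref{f-bounds}), we have $Y(t)\le Ce^{(\kappa+\alpha_1)t}$. Hence, the welfare of each plan is well defined in $[-\infty,+\infty]$.

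\subsection{The equation for the marginal value}

For $I\in\Rm$, let
\[
H(I)=\max_{s\in[0,1]}\,[1-s+\alpha(s)I],
\]
and let $S(I)$ be the maximizer. By (\ref{alpha}), the function $S$ is continuous. It equals $0$ for $I\le0$, equals $1$ for $I\ge1/\alpha'(1)$, and is strictly increasing in between. Moreover, $H\ge1$ and $H'(I)=\alpha(S(I))\ge0$.

Given a balanced growth path, we set $P=Uw'$ and
\begin{equation}\label{JI}
J(x)=\int_x^\infty P(y)\,dy,\qquad I(x)=e^{-x}J(x).
\end{equation}
If $P\in L^1(\Rm)$, the integral inside the maximum in (\ref{w-eq}) equals $J(x)$, by Fubini's theorem. The maximum is then $e^xH(I)$, it is attained at $s=S(I)$, and
\begin{equation}\label{envelope}
(e^xH(I))'=(1-s)e^x-\alpha(s)P .
\end{equation}
Thus, the derivative of (\ref{w-eq}) is the following equation for $p=w'$:
\begin{equation}\label{p-eq}
\delta p+cp'-\kappa p''=(1-s)e^x-\alpha(s)Up+A(U)p .
\end{equation}
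We multiply it by $U$, and use (\ref{wave}) and the identity $Up'-pU'=P'+2RP$. The result is
\begin{equation}\label{P-eq}
\cL P:=-\kappa P''+(bP)'+(\delta+\alpha(s)U)P=(1-s)e^xU .
\end{equation}
These steps can be reversed. Indeed, (\ref{p-eq}) implies (\ref{w-eq}) up to an additive constant, and if $\delta>0$ this constant is removed by adding a constant to $w$. We conclude that a balanced growth path with $\delta>0$ solves the planner's system if and only if (\ref{P-eq}) has a solution $P\in\cX$ such that
\begin{equation}\label{feedback}
s(x)=S(I(x)).
\end{equation}

\section{Existence of a solution to the planner's system}\label{sec-exist}

The goal of this section is the following result.

\begin{prop}\label{prop-exist}
If (\ref{cond}) holds, there is a balanced growth path that solves the planner's system and satisfies (\ref{select}).
\end{prop}

We will obtain the plan as a fixed point in the set $\cK$ of nondecreasing functions $\sigma:(0,1)\to[0,1]$. By Helly's theorem, $\cK$ is a compact convex subset of $L^1(0,1)$. Convergence in $\cK$ is equivalent to convergence at each continuity point of the limit.

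\subsection{The wave for a given plan}

Let $\cK_+$ be the set of $\sigma\in\cK$ such that $\ab(\sigma)=\int_0^1\alpha(\sigma)\,du>\kappa$. For $\sigma\in\cK_+$, we define $\lambda>1$ by (\ref{select}), and set
\begin{equation}\label{c-def}
c=\kappa\lambda+\frac\ab\lambda=\min_{0<\mu\le\Lambda}\Big(\kappa\mu+\frac\ab\mu\Big)\le c_\Lambda .
\end{equation}
By (\ref{cond}), we have
\begin{equation}\label{delta-bounds}
0<\min\big(\rho,\rho-(1-\gamma)c_\Lambda\big)\le\delta\le\rho+\gamma c_\Lambda .
\end{equation}
The existence part of the next lemma is classical~\cite{KPP}. We give the short proof because our nonlinearity is only Lipschitz.

\begin{lemma}\label{lem-given}
For each $\sigma\in\cK_+$, problem (\ref{wave}) with the speed (\ref{c-def}) has a unique nonincreasing solution with $U(0)=1/2$, and its tail exponent is $\lambda$. If $\sigma_j\to\sigma$ in $\cK_+$, then $U_j\to U$, $b_j\to b$ and $b_j'\to b'$ boundedly and locally uniformly, and $e^xU_j\to e^xU$ in $L^1(\Rm)$.
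\end{lemma}

\begin{proof}
The function $g(u)=uA(u)$ satisfies $0<g(u)\le\ab u$ on $(0,1)$. If $\kappa=0$, we simply solve $cU'=-g(U)$. If $\kappa>0$, then, by Lemma~\ref{lem-wave}, any solution has $(U')^2=z(U)$, where
\[
\kappa z'=2\big(c\sqrt{z_+}-g(u)\big),\qquad z(1)=0 .
\]
The right side is continuous, sublinear and nondecreasing in $z$. Hence, this terminal value problem has exactly one solution on $[0,1]$. It is positive on $(0,1)$: otherwise, as $z'<0$ wherever $z\le0$, we would have $z(1)<0$.

The function $\bar z=\lambda^2u^2$ satisfies $\kappa\bar z'=2(c\sqrt{\bar z}-\ab u)\le2(c\sqrt{\bar z}-g)$. Thus, $z-\bar z$ increases wherever it is positive. As it is negative at $u=1$, we get $z\le\bar z$, and so $z(0)=0$. We now solve $U'=-\sqrt{z(U)}$ with $U(0)=1/2$. The solution satisfies the equation in (\ref{wave}), and by uniqueness for that equation it does not reach $0$ or $1$ at a finite $x$. In both cases, Lemma~\ref{lem-wave} identifies the tail exponent as the smallest root of $\kappa\mu^2-c\mu+\ab=0$, which is $\lambda$.

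Let $\sigma_j\to\sigma$. Then $A_j\to A$ uniformly, $\lambda_j\to\lambda$ and $c_j\to c$. Since $|U_j'|\le\lambda_j$, equation (\ref{wave}) shows that the sequence $U_j$ is precompact in $C^1_{loc}$. Any limit point is a monotone solution of the limiting equation that equals $1/2$ at the origin. Its limits at $\pm\infty$ are zeros of $g$, so it coincides with $U$. It follows that $R_j\to R$ boundedly and locally uniformly, and by (\ref{riccati}) so do $\kappa R_j'\to\kappa R'$. Finally, choose $x_1$ with $R(x_1)>1$. Then (\ref{tail}), used at $x=x_1$, gives an integrable majorant for $e^xU_j$ for all large $j$.
\end{proof}

\subsection{A priori bounds}

The first two bounds hold for any balanced growth path with $\delta>0$.

\subsubsection*{An integral bound for $P$}

\begin{lemma}\label{lem-L}
The operator $\cL:\cX\to L^1(\Rm)$ is invertible, and $\delta\|P\|_{L^1}\le\|\cL P\|_{L^1}$. If $\cL P\ge0$, then $P\ge0$.
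\end{lemma}

\begin{proof}
Let $P\in\cX$, and let $(x_1,x_2)$ be a component of the set $\{P>0\}$, possibly unbounded. Then $P$ vanishes at both ends. If $\kappa>0$, we also have $P'(x_1)\ge0\ge P'(x_2)$. Hence,
\[
\delta\int_{x_1}^{x_2}P\,dx\le\int_{x_1}^{x_2}\cL P\,dx .
\]
Summing over the components, and doing the same for $-P$, gives $\delta\|P_\pm\|_{L^1}\le\|(\cL P)_\pm\|_{L^1}$. This proves the bound and the positivity.

It follows that $\|P\|_\cX\le C\|\cL P\|_{L^1}$. For $\kappa=0$ this is immediate, and for $\kappa>0$ we use the inequality $\|P'\|_{L^1}\le\eps\|P''\|_{L^1}+C_\eps\|P\|_{L^1}$. The same estimate holds uniformly on the segment that joins $\cL$ to $-\kappa\partial_x^2+c\partial_x+\delta$. The latter operator is invertible, with an exponentially decaying Green's function. By the method of continuity, so is $\cL$.
\end{proof}

Thus, (\ref{P-eq}) has a unique solution $P\in\cX$, and $P\ge0$. The function $J$ in (\ref{JI}) is bounded, nonnegative and nonincreasing.

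\subsubsection*{A lower bound for the gain from search}

\begin{lemma}\label{lem-J}
We have
\begin{equation}\label{J-lower}
J(x)\ge\frac{1}{2(\delta+\alpha_1)}\int_x^\infty(1-s(y))e^yU(y)\,dy .
\end{equation}
If $\kappa>0$, then also $P\le kJ$, with $k=\sqrt{(\delta+\alpha_1)/\kappa}$.
\end{lemma}

\begin{proof}
The integral of (\ref{P-eq}) over $(x,\infty)$ is
\begin{equation}\label{J-eq}
\delta J+bJ'-\kappa J''=\int_x^\infty U\big[(1-s)e^y-\alpha(s)P\big]dy .
\end{equation}
Denote the integral in (\ref{J-lower}) by $\Xi(x)$. Since $bJ'\le0$ and $\alpha(s)U\le\alpha_1$, we get
\[
Q:=(\delta+\alpha_1)J-\kappa J''\ge\Xi\ge0 .
\]
This suffices if $\kappa=0$. If $\kappa>0$, then, as $J$ is bounded,
\[
J(x)=\frac{k}{2(\delta+\alpha_1)}\int_\Rm e^{-k|x-y|}Q(y)\,dy .
\]
We have $Q(y)\ge\Xi(x)$ for $y<x$, and (\ref{J-lower}) follows. Differentiating the same formula gives $|J'|\le kJ$.
\end{proof}

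\subsubsection*{A lower bound for the meeting rate}

For $\sigma\in\cK_+$, take $U$ from Lemma~\ref{lem-given}, solve (\ref{P-eq}) with $s=\sigma(U)$, and define
\[
(\cT_0\sigma)(u)=S\big(I(U^{-1}(u))\big).
\]
Since $I$ is nonincreasing, $\cT_0\sigma\in\cK$.

\begin{lemma}\label{lem-repel}
There is $\eps\in(0,(\alpha_1-\kappa)/2)$ such that every $\sigma\in\cK_+$ with $\sigma\ge\cT_0\sigma$ satisfies $\ab(\sigma)>\kappa+2\eps$.
\end{lemma}

\begin{proof}
Otherwise, there are $\sigma_j\in\cK_+$ with $\sigma_j\ge\cT_0\sigma_j$ and $\ab(\sigma_j)\to\kappa$. We may assume that they converge in $\cK$. The limit is not identically $1$, because $\kappa<\alpha_1$. By monotonicity, there are $u_1\in(0,1)$ and $\theta>0$ such that $1-\sigma_j\ge\theta$ on $(0,u_1]$ for all large $j$.

Fix $u\in(0,1)$, and set $x=U_j^{-1}(u)$ and $x_1=U_j^{-1}(\min(u,u_1))\ge x$. By (\ref{J-lower}), (\ref{delta-bounds}) and (\ref{tail}),
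\[
I_j(x)\ge\frac{\theta}{C}\int_{x_1}^\infty e^{y-x}U_j(y)\,dy\ge\frac{\theta\min(u,u_1)}{C(\lambda_j-1)},
\]
with $C$ independent of $j$ and $u$. If $\kappa>0$, then $\lambda_j\to1$. Hence, $\cT_0\sigma_j\to1$ and $\ab(\sigma_j)\to\alpha_1$, a contradiction. If $\kappa=0$, then $\lambda_j=\Lambda$. Now the functions $\sigma_j$ are bounded from below by a fixed positive function, which contradicts $\ab(\sigma_j)\to0$.
\end{proof}

\subsection{The fixed point argument}

We first check that $\cT_0$ is continuous on $\cK_+$. Let $\sigma_j\to\sigma$ in $\cK_+$. By Lemma~\ref{lem-given}, we have $s_j(x)\to s(x)$ whenever $\sigma$ is continuous at $U(x)$, hence almost everywhere. The right sides of (\ref{P-eq}) therefore converge in $L^1$. In addition, $\cL_jP\to\cL P$ in $L^1$ by dominated convergence. It follows that $\cL_j(P_j-P)\to0$ in $L^1$. Lemma~\ref{lem-L} and (\ref{delta-bounds}) give $P_j\to P$ in $L^1$, so that $J_j\to J$ uniformly. As $U_j^{-1}\to U^{-1}$ pointwise, we get $\cT_0\sigma_j\to\cT_0\sigma$ pointwise and in $L^1(0,1)$.

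Take $\eps$ from Lemma~\ref{lem-repel}. Let $\vartheta:\Rm\to[0,1]$ be a continuous function equal to $1$ on $(-\infty,\kappa+\eps]$ and to $0$ on $[\kappa+2\eps,\infty)$. Set
\[
\cT\sigma=\max\big(\cT_0\sigma,\vartheta(\ab(\sigma))\big)\ \hbox{ for }\sigma\in\cK_+,\qquad
\cT\sigma\equiv1\ \hbox{ for }\sigma\in\cK\setminus\cK_+ .
\]
This is a continuous map of $\cK$ into itself, and it has a fixed point $\sigma$ by Schauder's theorem.

If $\ab(\sigma)\le\kappa$, then $\sigma\equiv1$, which is impossible since $\alpha_1>\kappa$. Thus, $\sigma\in\cK_+$ and $\sigma\ge\cT_0\sigma$. By Lemma~\ref{lem-repel}, we have $\vartheta(\ab(\sigma))=0$, and so $\sigma=\cT_0\sigma$. This is (\ref{feedback}), and Proposition~\ref{prop-exist} is proved.~\hfill$\Box$

\section{Optimality of the balanced growth path}\label{sec-opt}

In Sections~\ref{sec-cal}--\ref{sec-verif}, we fix an arbitrary balanced growth path that solves the planner's system. The letters $U$, $R$, $s$, $P$, $J$ and $I$ refer to this path. If $\kappa=0$, all terms that carry the factor $\kappa$ are to be omitted.

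\subsection{The calibration}\label{sec-cal}

\subsubsection*{The shape of the path}

Since $J$ is bounded, $I$ and $s$ tend to zero as $x\to+\infty$. Then (\ref{J-lower}) shows that $J>0$ everywhere. Therefore, $I$ decreases strictly from $+\infty$ to $0$. The function $s=S(I)$ thus has the form described in Theorem~\ref{thm-main}, with $I(x_0)=1/\alpha'(1)$.

As $s$ is continuous and positive, Lemma~\ref{lem-wave} and its proof show that $R'$ is positive and bounded. Thus, $R$ is a $C^1$ diffeomorphism of $\Rm$ onto $(0,\lambda)$. The function $I$ is also of class $C^1$, and if $\kappa>0$ then both are of class $C^2$.

For $x\le x_0$, equation (\ref{wave}) reads $-cU'-\kappa U''=\alpha_1U(1-U)$. The rest point $U=1$ is hyperbolic, with a single unstable exponent $\nu>0$ given by $\kappa\nu^2+c\nu=\alpha_1$. Hence, $1-U$ and $R$ are both comparable to $e^{\nu x}$ for $x\le0$. Together with (\ref{tail}), this gives
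\begin{equation}\label{left}
R\le Ce^{\nu x},\qquad 1-U\le CR,\qquad RU\ge C^{-1}e^{-C|x|}\qquad\hbox{on }\Rm .
\end{equation}

\subsubsection*{The auxiliary functions}

Let $h=H(I)$. This function is nonincreasing, and $h'=\alpha(s)I'$. We define
\[
\chi(x)=\int_x^\infty IR'\,dy,\qquad n(x)=e^{-x}\int_x^\infty e^yhRU\,dy,\qquad \psi(x)=\int_x^\infty Rn\,dy,
\]
and
\[
N=RUh-Rn+\psi .
\]
Note that $n'=-n-hRU$ and $e^xh\le e^x+\alpha_1\sup J$. Tonelli's theorem gives
\begin{equation}\label{integrable}
\int_\Rm e^x\chi\,dx=\int_\Rm JR'\,dx<\infty,\qquad
\int_\Rm e^x\psi\,dx=\int_\Rm e^xhRU\log\frac1U\,dx<\infty,
\end{equation}
where we have used (\ref{tail}) in the last step. Thus, $\chi$, $n$ and $\psi$ are finite and positive, and tend to zero at $+\infty$. If $\kappa>0$, we also set
\[
D=-I'R'\ge0,\qquad m(x)=-\int_x^\infty(I'+I+RI)R'\,dy .
\]
By Lemma~\ref{lem-J}, we have $|I'+I|=e^{-x}P\le kI$, so that
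\begin{equation}\label{m-bound}
|m|\le(k+\lambda)\chi .
\end{equation}

The planner's system enters the computations through the following identity.

\begin{lemma}\label{lem-id}
We have $(c+\delta)\chi=\kappa(D-\chi-2m)+N$.
\end{lemma}

\begin{proof}
By (\ref{envelope}) and an integration by parts, (\ref{J-eq}) can be written as
\begin{equation}\label{J-eq2}
\delta J+bJ'-\kappa J''=\int_x^\infty U\,(e^yh)'\,dy=e^x(n-Uh).
\end{equation}
Both sides of the desired identity vanish at $+\infty$, so it is enough to compare their derivatives. We compute
\[
N'=R'(Uh-n)+\alpha(s)RUI',\qquad
(D-\chi-2m)'=-I'R''-(I''+2I'+I+2RI)R' .
\]
By (\ref{R-eq}), we have $\alpha(s)RU-\kappa R''=bR'$. Since $\chi'=-IR'$ and $b=c-2\kappa R$, it follows that
\begin{align*}
\big[\kappa(D-\chi-2m)+N-(c+\delta)\chi\big]'
&=R'\big[\delta I+b(I'+I)-\kappa(I''+2I'+I)+Uh-n\big]\\
&=R'\big[e^{-x}(\delta J+bJ'-\kappa J'')+Uh-n\big].
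\end{align*}
This vanishes by (\ref{J-eq2}).
\end{proof}

The next inequality plays the role of concavity. It applies at a point where a distribution has the hazard rate $R(\xi)$ and the rank $U(\eta)$.

\begin{lemma}\label{lem-G}
The function
\[
G(\xi,\eta)=N(\xi)+R(\xi)n(\eta)-\psi(\eta)-R(\xi)U(\eta)h(\xi)
\]
vanishes for $\xi=\eta$ and is strictly positive for $\xi\neq\eta$.
\end{lemma}

\begin{proof}
We have $G(\xi,\xi)=0$ by the definition of $N$. Next,
\[
\partial_\eta G(\xi,\eta)=\big[R(\eta)-R(\xi)\big]n(\eta)+R(\xi)R(\eta)U(\eta)\big[h(\xi)-h(\eta)\big].
\]
As $R$ is strictly increasing, $h$ is nonincreasing and $n>0$, this has the sign of $\eta-\xi$.
\end{proof}

\subsection{The entropy identity}

Let $\sigma$ be any plan, and let $F$, $f$, $r$ and $\tilde s$ be as in Lemma~\ref{lem-comp}. Since $0<R<\lambda$, the bounds (\ref{f-bounds}) show that, on bounded sets of $(t,x)$, the function $r$ stays in a compact subset of $(0,\lambda)$. We may thus define locally bounded functions $\xi(t,x)$ and $\eta(t,x)$ by
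\[
r(t,x)=R(\xi(t,x)),\qquad F(t,x)=U(\eta(t,x)).
\]
Then $f=R(\xi)U(\eta)$ and $R(\eta)\eta_x=R(\xi)$. At $t=0$, we have $\xi=\eta=x$. The function $\chi\circ R^{-1}$ is convex, and we use it as an entropy for (\ref{burgers}). Set
\[
E(t,x)=e^x\chi(\xi(t,x)).
\]

\begin{lemma}\label{lem-entropy}
We have, almost everywhere and in the sense of distributions,
\begin{equation}\label{entropy}
E_t-(c+\delta)E+(1-\tilde s)e^xf+e^x\cD=\kappa E_{xx}+\partial_x\big[2\kappa e^xm(\xi)-e^x\psi(\eta)\big],
\end{equation}
where
\begin{equation}\label{dissip}
\cD=\kappa D(\xi)(\xi_x-1)^2+G(\xi,\eta)+f\big[H(I(\xi))-(1-\tilde s)-\alpha(\tilde s)I(\xi)\big].
\end{equation}
Each of the three terms in (\ref{dissip}) is nonnegative.
\end{lemma}

\begin{proof}
The regularity of $r$ in Lemma~\ref{lem-comp} justifies the chain rule. In this proof, the functions $\chi$, $I$, $R$, $R'$, $D$, $m$, $N$ and $h$ are evaluated at $\xi(t,x)$. We have
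\[
\partial_t\chi=-Ir_t,\qquad \partial_x\chi=-Ir_x,\qquad \partial_x^2\chi=-Ir_{xx}+D\xi_x^2 .
\]
Hence, (\ref{burgers}) gives
\[
e^{-x}E_t=\kappa\big[\partial_x^2\chi-D\xi_x^2+2IRR'\xi_x\big]+\alpha(\tilde s)If .
\]
On the other hand, $\partial_xm=(-D+IR'+IRR')\xi_x$, and therefore
\[
e^{-x}\big[E_{xx}+2\partial_x(e^xm)\big]=\partial_x^2\chi+\chi+2m-2D\xi_x+2IRR'\xi_x .
\]
We subtract $\kappa$ times the second formula from the first, and use Lemma~\ref{lem-id}:
\begin{equation}\label{step}
\begin{aligned}
e^{-x}\big[E_t-\kappa E_{xx}-2\kappa\partial_x(e^xm)\big]
&=\kappa(D-\chi-2m)-\kappa D(\xi_x-1)^2+\alpha(\tilde s)If\\
&=(c+\delta)\chi-N-\kappa D(\xi_x-1)^2+\alpha(\tilde s)If .
\end{aligned}
\end{equation}
Since $\partial_x[\psi(\eta)]=-R(\xi)n(\eta)$, the definition of $G$ says that
\[
-N=-fh-G(\xi,\eta)-e^{-x}\partial_x\big[e^x\psi(\eta)\big].
\]
Inserting this into (\ref{step}) gives (\ref{entropy}). The three terms in (\ref{dissip}) are nonnegative because $D\ge0$, by Lemma~\ref{lem-G}, and by the definition of $H$, respectively.
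\end{proof}

\subsection{The proof of Theorem~\ref{thm-verif}}\label{sec-verif}

The output of the balanced growth path is $Y_*e^{ct}$, with $Y_*=\int(1-s)e^xRU\,dx\in(0,\infty)$. Its welfare is finite because $\delta>0$.

\subsubsection*{The initial entropy}

Let us apply (\ref{entropy}) to the path itself. Then $\xi=\eta=x-ct$, $\cD=0$, and $E=e^{ct}E_0(x-ct)$ with $E_0=e^x\chi$. We obtain
\[
-\delta E_0-cE_0'+(1-s)e^xRU=\kappa E_0''+(2\kappa e^xm-e^x\psi)' .
\]
The functions $E_0$, $e^xm$ and $e^x\psi$ are integrable, by (\ref{integrable}) and (\ref{m-bound}). Let $\omega$ be a smooth compactly supported function with $0\le\omega\le1$ that equals $1$ near the origin. Testing with $\omega(x/\ell)$ and letting $\ell\to\infty$ gives
\begin{equation}\label{E0}
\int_\Rm E_0\,dx=\frac{Y_*}{\delta}.
\end{equation}

\subsubsection*{Bounds at infinity}

We return to an arbitrary plan, and fix $T>0$. By (\ref{f-bounds}) and (\ref{left}), we have for $0\le t\le T$
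\[
Ce^{\nu\xi}\ge R(\xi)=r\ge f\ge C_T^{-1}e^{-C|x|}.
\]
As $\chi(\xi)\le\lambda I(\xi)\le Ce^{-\xi}$, there is $K>1$ such that
\begin{equation}\label{E-growth}
0\le E(t,x)\le C_Te^{(K-1)|x|},\qquad 0\le t\le T.
\end{equation}
Next, $U(x-Mt)$ is a supersolution to (\ref{rank}) if $M$ is large. Indeed, by (\ref{wave}) and (\ref{left}),
\[
-MU'-\kappa U''\ge(M-c)RU\ge\alpha_1U(1-U)\ge UA(t,U).
\]
Hence, $\eta(t,x)\ge x-Mt$, and
\begin{equation}\label{psi-bound}
0\le e^x\psi(\eta(t,x))\le e^x\psi(x-MT),\qquad 0\le t\le T.
\end{equation}
The right side is integrable by (\ref{integrable}).

\subsubsection*{Integration of the entropy identity}

For $L>0$, consider the test function
\[
\varphi(t,x)=\phi\big(\sqrt{1+x^2}+Bt-L\big),\qquad \phi(y)=\frac{1}{1+e^{Ky}},
\]
with $B=\kappa K+2\kappa(k+\lambda)$. Since $\phi'<0$ and $|\phi''|\le K|\phi'|$, we have
\begin{equation}\label{test}
\varphi_t+\kappa\varphi_{xx}+2\kappa(k+\lambda)|\varphi_x|\le0 .
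\end{equation}
We multiply (\ref{entropy}) by $e^{-(c+\delta)t}\varphi(t,x)\omega(x/\ell)$, integrate over $(0,T)\times\Rm$, and move all derivatives onto the test function. The function $\varphi$ and its derivatives are $O(e^{-K|x|})$. Hence, (\ref{m-bound}), (\ref{E-growth}) and (\ref{psi-bound}) allow us to let $\ell\to\infty$, with Fatou's lemma used for the nonnegative terms on the left. Dropping the nonnegative contribution at $t=T$, we get
\begin{align*}
&\int_0^T\!\!\int_\Rm e^{-(c+\delta)t}\varphi\,e^x\big[(1-\tilde s)f+\cD\big]dx\,dt\\
&\qquad\le\int_\Rm E_0\,dx+\int_0^T\!\!\int_\Rm e^{-(c+\delta)t}\big[E(\varphi_t+\kappa\varphi_{xx})-2\kappa e^xm(\xi)\varphi_x+e^x\psi(\eta)\varphi_x\big]dx\,dt .
\end{align*}
The first two terms in the last bracket have a nonpositive sum, by (\ref{m-bound}) and (\ref{test}). As $L\to\infty$, the function $\varphi$ increases to $1$, and $\varphi_x\to0$ boundedly. The integral of the third term then tends to zero, by (\ref{psi-bound}). Letting also $T\to\infty$ and using (\ref{E0}), we arrive at
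\begin{equation}\label{key}
\int_0^\infty e^{-(c+\delta)t}\big[Y(t)-Y_*e^{ct}\big]dt\le-\int_0^\infty\!\!\int_\Rm e^{x-(c+\delta)t}\,\cD\,dx\,dt\le0 .
\end{equation}

Concavity of $\Omega$ gives
\[
\Omega(Y(t))\le\Omega(Y_*e^{ct})+Y_*^{-\gamma}e^{-\gamma ct}\big[Y(t)-Y_*e^{ct}\big].
\]
We multiply this by $e^{-\rho t}$ and integrate. Since $\rho+\gamma c=c+\delta$, inequality (\ref{key}) shows that the welfare of the plan $\sigma$ does not exceed that of the balanced growth path.

If the two are equal, then $\cD=0$ almost everywhere. Lemma~\ref{lem-G} gives $\xi=\eta$, and the last term in (\ref{dissip}) gives $\tilde s=S(I(\xi))=s(\eta)$. As $F(t,\cdot)$ is locally bi-Lipschitz, this means that $\sigma(t,u)=s(U^{-1}(u))$ almost everywhere. Thus, $\sigma$ is the plan of the balanced growth path, and Theorem~\ref{thm-verif} is proved.~\hfill$\Box$

\subsection{The proofs of Proposition~\ref{prop-nec} and Theorem~\ref{thm-main}}

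\subsubsection*{The proof of Proposition~\ref{prop-nec}}

Let $\gamma<1$, and consider an optimal balanced growth path. If $\ab=\alpha_1$, nobody produces, and the plan $\sigma\equiv0$ is better. Hence, $\kappa\lambda^2\le\ab<\alpha_1$. Suppose that
\begin{equation}\label{contra}
\rho\le(1-\gamma)\Big(\kappa\lambda+\frac{\alpha_1}\lambda\Big).
\end{equation}
For a small $\eps>0$, we let the best $\eps$ fraction of the agents produce, and all the others search. That is, $\sigma_\eps(u)=0$ for $u\le\eps$, and $\sigma_\eps(u)=1$ for $u>\eps$. The nonlinearity in (\ref{rank}) is then
\[
\alpha_1u\big(1-\max(u,\eps)\big)\ge a_\eps u-\alpha_1u^2,\qquad a_\eps=\alpha_1(1-\eps).
\]
Set $c_\eps=\kappa\lambda+a_\eps/\lambda$, and fix $\mu\in(\lambda,2\lambda)$ with $\kappa\lambda\mu<\alpha_1$. There is $d>0$ such that for all small $\eps$
\[
c_\eps\mu-\kappa\mu^2-a_\eps=(\mu-\lambda)\Big(\frac{a_\eps}\lambda-\kappa\mu\Big)\ge d .
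\]
We use the standard Fisher-KPP subsolution $V(y)=\beta(e^{-\lambda y}-e^{-\mu y})_+$, with $\beta=\min(U(0),d/\alpha_1)$. It vanishes for $y\le0$, and for $y>0$ it satisfies
\[
-c_\eps V'-\kappa V''-a_\eps V+\alpha_1V^2\le-\beta de^{-\mu y}+\alpha_1\beta^2e^{-2\lambda y}\le0 .
\]
Moreover, $V\le U$ by (\ref{tail}). The comparison principle gives $F(t,x)\ge V(x-c_\eps t)$. Since $V(y)\ge\beta e^{-\lambda y}/2$ for large $y$, we deduce from (\ref{output}) that
\[
Y(t)\ge e^{c_\eps t}\int_\Rm e^y\min(V(y),\eps)\,dy\ge C^{-1}\eps^{1-1/\lambda}e^{c_\eps t},
\]
with $C$ independent of $\eps$. By (\ref{contra}), we have $\rho-(1-\gamma)c_\eps\le\alpha_1\eps$. The welfare of $\sigma_\eps$ is therefore at least
\[
C^{-1}\eps^{(1-\gamma)(1-1/\lambda)-1}.
\]
This tends to $+\infty$ as $\eps\to0$, which contradicts optimality.~\hfill$\Box$

\subsubsection*{The proof of Theorem~\ref{thm-main}}

If (\ref{cond}) holds, Proposition~\ref{prop-exist} gives a solution to the planner's system that satisfies (\ref{select}). It is optimal by Theorem~\ref{thm-verif}, and the form of $s(x)$ was found in Section~\ref{sec-cal}.

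Conversely, suppose that there is an optimal path with $\lambda\le\Lambda$. By (\ref{disp}), we have $\alpha_1\ge\kappa\lambda^2$ with $\lambda>1$, and so $\alpha_1>\kappa$. The second condition in (\ref{cond}) is automatic if $\gamma\ge1$. If $\gamma<1$, it follows from Proposition~\ref{prop-nec}, since $\kappa\lambda+\alpha_1/\lambda\ge c_\Lambda$.~\hfill$\Box$

\section{Comparison to the equilibrium}\label{sec-comp}

We now prove Theorem~\ref{thm-comp}, so $\kappa=\gamma=0$. The subscripts $p$ and $e$ refer to the planner and to the equilibrium, and we set $\iota_p=1$ and $\iota_e=0$. For both paths, $s=S(I)$, with $I$ given by (\ref{JI}). By the computation that led to (\ref{p-eq}), the function $\zeta=e^{-x}w'$ satisfies
\begin{equation}\label{zeta}
c\zeta'+\big[\rho+\alpha(s)U-\iota A(U)\big]\zeta=1-s,\qquad I'=-I-U\zeta .
\end{equation}
We know that $\zeta_p\ge0$. As $\zeta_e$ is bounded, it is given by
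\[
\zeta_e(x)=\frac1{c_e}\int_{-\infty}^x\exp\Big(-\frac1{c_e}\int_y^x[\rho+\alpha(s_e)U_e]\Big)(1-s_e(y))\,dy,
\]
so that $0\le\zeta_e\le1/\rho$. Then $I_e$ and $s_e$ tend to zero at $+\infty$, and $\zeta_e>0$ for large $x$. It follows that $I_e>0$ and $I_e(-\infty)=+\infty$. Hence, $s_e=1$ and $\zeta_e=0$ on a left half-line.

From now on, we regard all quantities as functions of the rank $u$. Writing $a=\alpha(S(I))$, we have
\begin{equation}\label{rank-sys}
A_u=-a,\qquad uRI_u=I+u\zeta,\qquad uA\zeta_u=(\rho+au-\iota A)\zeta-1+S(I),
\end{equation}
together with $c=\ab/\lambda$ and
\begin{equation}\label{R-rank}
R(u)=\frac{A(u)}c=\lambda-\frac1c\int_0^ua\,dv .
\end{equation}
We assume that $c_p\le c_e$ and derive a contradiction.

\subsubsection*{The top of the distribution}

Fix $0<\eps<\min(\rho,\ab_p)$. For large $x$, equation (\ref{zeta}) gives $c_p\zeta_p'\ge1-s_p-(\rho-\eps)\zeta_p$. Hence, $\liminf_{x\to+\infty}\zeta_p\ge1/(\rho-\eps)$. Using the formula $I(x)=\int_0^\infty e^y\zeta(x+y)U(x+y)\,dy$ and (\ref{tail}), we find
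\[
\liminf_{u\to0}\frac{I_p(u)}u\ge\frac1{(\rho-\eps)(\lambda-1)}>\frac1{\rho(\lambda-1)}\ge\limsup_{u\to0}\frac{I_e(u)}u .
\]
Thus, $I_p>I_e$ and $a_p>a_e$ for all small $u$.

\subsubsection*{The first crossing}

If $I_p>I_e$ on all of $(0,1)$, then $\ab_p>\ab_e$ and $c_p>c_e$. Therefore, there is a smallest $u_1\in(0,1)$ such that $I_p(u_1)=I_e(u_1)$. We have $\int_0^{u_1}a_p>\int_0^{u_1}a_e$. As $c_p\le c_e$, formula (\ref{R-rank}) gives
\[
R_p(u_1)<R_e(u_1),\qquad A_p(u_1)<A_e(u_1).
\]
In addition, $\partial_uI_p\le\partial_uI_e$ at $u_1$, and both derivatives are positive. The second equation in (\ref{rank-sys}) now implies that
\begin{equation}\label{zeta-order}
\zeta_p(u_1)<\zeta_e(u_1).
\end{equation}

\subsubsection*{Propagation to the bottom of the distribution}

For each of the two paths, we set $\beta=A(u_1)$ and change variables:
\[
u=u_1e^{\beta\tau},\qquad \theta=\frac A\beta>0,\qquad Z=e^{\iota\beta\tau}\theta\zeta\ge0,\qquad 0\le\tau<\frac{1}{\beta}\log\frac1{u_1}.
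\]
Since $uA\,\partial_u=\theta\,\partial_\tau$, system (\ref{rank-sys}) becomes
\begin{equation}\label{coop}
\theta_\tau=-u_1e^{\beta\tau}\alpha(S(I)),\qquad
I_\tau=\frac c\theta\Big(I+u_1e^{(1-\iota)\beta\tau}\frac Z\theta\Big),\qquad
Z_\tau=\frac{\rho Z}\theta-e^{\iota\beta\tau}(1-S(I)).
\end{equation}
As $\beta_p<\beta_e$, both solutions are defined on the interval $[0,\tau_e)$ of the equilibrium. At $\tau=0$, we have $\theta_p=\theta_e=1$ and $I_p=I_e$, while $Z_p<Z_e$ by (\ref{zeta-order}). Hence, $\partial_\tau I_p<\partial_\tau I_e$ at $\tau=0$.

Let $(0,\tau_1)\subset(0,\tau_e)$ be the largest interval on which $I_p<I_e$ and $Z_p<Z_e$. On this interval, the first equation in (\ref{coop}) gives $\theta_p\ge\theta_e$. The other two equations then give $\partial_\tau I_p\le\partial_\tau I_e$ and $\partial_\tau Z_p\le\partial_\tau Z_e$. Thus, $I_e-I_p$ and $Z_e-Z_p$ are positive and nondecreasing on $(0,\tau_1)$, and so $\tau_1=\tau_e$.

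However, $\zeta_e$ vanishes for $u$ close to $1$, that is, $Z_e=0$ for $\tau$ close to $\tau_e$. We conclude that $Z_p<0$ there, which is impossible. Hence, $c_p>c_e$, and Theorem~\ref{thm-comp} is proved.~\hfill$\Box$

\end{document}
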